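\documentclass[reqno,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Phase retrieval from masked power spectra by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A diffraction pattern records the power spectrum of a signal and loses its phase.
Bandeira, Chen and Mixon proved that, with high probability, a certain random ensemble of $\mathcal{O}(\log M)$ masks makes up for this loss for every signal in $\mathbb{C}^M$.
Their proof goes through expander graphs and the Fourier bias of random sets.
We give a self-contained proof of about one page, for the same masks and with the same constants.
Counting the roots of two polynomials shows that the measurements are injective whenever the modulations used in the masks generate $\mathbb{Z}_M$, and a union bound shows that random modulations do.
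The same argument reconstructs the signal from a single linear system.
\end{abstract}

\maketitle

\section{Introduction}

A detector in a diffraction experiment sees only the magnitudes of the Fourier coefficients of an object, and many different objects share these magnitudes.
Cand\`{e}s, Eldar, Strohmer and Voroninski~\cite{CESV} suggested telling them apart by taking several exposures, each through its own mask.
This raises the question of which collections of masks determine \textit{every} signal.

Bandeira, Chen and Mixon~\cite{BCM} gave an answer based on the polarization method of Alexeev, Bandeira, Fickus and Mixon~\cite{ABFM}.
That method passes relative phases along the edges of a graph whose vertices are measurements.
A measurement that vanishes cannot pass on a phase, so the graph must keep a large component when vertices are deleted.
The proof in~\cite{BCM} secures this with a connectivity lemma for expanders, an eigenvalue computation, two Chernoff bounds and an estimate of the Fourier bias of a random set.
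Later guarantees for coded diffraction~\cite{CLS,GKK,HL} concern a different ensemble, in which the masks have independent random entries.

To describe the masks of~\cite{BCM}, take $M\geq2$, and put $\zeta:=e^{2\pi i/M}$, $\omega:=e^{2\pi i/3}$ and $f_m:=\{\frac{1}{M}\zeta^{m\ell}\}_{\ell=0}^{M-1}$.
A \textit{mask} is a diagonal matrix $D$, and its measurements of $x\in\mathbb{C}^M$ are $\{|\langle Df_m,x\rangle|^2\}_{m\in\mathbb{Z}_M}$, where the inner product is linear in its first argument.
A collection of masks is \textit{injective} if any two signals with the same measurements differ by a scalar factor of modulus~$1$.
Fix any nonzero complex numbers $\alpha_0,\ldots,\alpha_{K-1}$ with distinct $M$th powers (this is the full spark condition of~\cite[Lemma~2]{BCM}), and set
\begin{equation*}
D_k:=\operatorname{diag}\{\alpha_k^\ell\}_{\ell=0}^{M-1},
\qquad
E:=\operatorname{diag}\{\zeta^\ell\}_{\ell=0}^{M-1}.
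\end{equation*}
Each set of modulations $A\subseteq\mathbb{Z}_M$ then gives the ensemble
\begin{equation}
\label{eq.masks}
\{D_k:0\leq k<K\}\cup\{D_k+\omega^rE^aD_{k'}:0\leq k'\leq k<K,\ 0\leq r\leq2,\ a\in A\}.
\end{equation}
The main result of~\cite{BCM}, Theorem~10 there, says that this ensemble is injective with high probability when $K=12$ and $A$ is a certain random set of logarithmic size.
We prove it without a graph.
Signals are viewed as polynomials, and two of them with the same measurements are shown to have a quotient that is invariant under rotation by $\zeta$.
The degrees are too small for this to happen unless the quotient is constant.

The closest earlier arguments are those of Bodmann and Hammen~\cite{BH} and Beinert~\cite{Beinert}, who recover a polynomial from its interference with a rotated copy of itself.
They interpolate each intensity from $2M-1$ samples on the unit circle, choose an orbit of the rotation that avoids all zeros, and propagate phases along it.
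When $|\alpha_0|=|\alpha_1|=1$ and $A$ contains a generator of $\mathbb{Z}_M$, Lemma~\ref{lemma.injective} below follows from their work, and we borrow their use of a zero-free orbit.
However, their interpolation step needs $2M-1$ samples on one circle, while the masks~\eqref{eq.masks} may supply only $M$.
We replace interpolation and propagation with a polynomial identity that contains no complex conjugates, so the samples may lie anywhere.
The root count behind this identity is the classical uniqueness argument for rational interpolation.
The idea that the quotient of two solutions is periodic appears for entire functions in McDonald~\cite{McDonald}, and Jaming and Rathmair~\cite{JR} apply it to masks on the real line.
The polarization identity is from~\cite{ABFM}, and the masks that implement it are from~\cite{BCM}.

Section~2 reduces injectivity to the condition that $A$ generate $\mathbb{Z}_M$.
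Section~3 checks this condition for random sets, which completes the proof of the main result (Theorem~\ref{theorem.main}).
Section~4 turns the proof into an algorithm, and Section~5 discusses its scope.

\section{How to compare two signals}

Identify a signal $x\in\mathbb{C}^M$ with the polynomial
\begin{equation*}
p_x(z):=\frac{1}{M}\sum_{\ell=0}^{M-1}\overline{x(\ell)}z^\ell,
\end{equation*}
and let $\Lambda:=\{\alpha_k\zeta^m:k\in\{0,1\},\ m\in\mathbb{Z}_M\}$.
This set has $2M$ points, since $\alpha_0^M$ and $\alpha_1^M$ are nonzero and distinct.
At the point $z=\alpha_k\zeta^m$, the definitions give
\begin{equation*}
\langle D_kf_m,x\rangle=p_x(z),
\qquad
\langle(D_k+\omega^rE^aD_k)f_m,x\rangle=p_x(z)+\omega^rp_x(\zeta^az).
\end{equation*}
Also, expanding $|u+\omega^rv|^2=|u|^2+|v|^2+\omega^r\overline{u}v+\omega^{-r}u\overline{v}$ gives the polarization identity $\overline{u}v=\frac{1}{3}\sum_{r=0}^2\omega^{-r}|u+\omega^rv|^2$.
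Hence the measurements of $x$ determine
\begin{equation}
\label{eq.data}
|p_x(z)|^2
\quad\text{and}\quad
\overline{p_x(z)}\,p_x(\zeta^az)
\qquad
\forall z\in\Lambda,\ a\in A.
\end{equation}
Dividing the second quantity by the first cancels the conjugate and leaves $p_x(\zeta^az)/p_x(z)$.
The next lemma says that these ratios determine a polynomial up to scale.
We state it with denominators cleared, so that zeros are allowed.

\begin{lemma}
\label{lemma.roots}
Suppose $A$ generates $\mathbb{Z}_M$.
If $p\neq0$ and $q$ are polynomials of degree less than $M$ with
\begin{equation}
\label{eq.cross}
p(z)\,q(\zeta^az)=p(\zeta^az)\,q(z)
\qquad
\forall z\in\Lambda,\ a\in A,
\end{equation}
then $q=\lambda p$ for some $\lambda\in\mathbb{C}$.
\end{lemma}

\begin{proof}
For each $a\in A$, the two sides of \eqref{eq.cross} have degree at most $2M-2$ and agree at $2M$ points, so they are the same polynomial.
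Thus the rational function $R:=q/p$ satisfies $R(\zeta^az)=R(z)$ for every $a\in A$.
Since $A$ generates $\mathbb{Z}_M$, composing these rotations gives $R(\zeta^mz)=R(z)$ for every $m\in\mathbb{Z}_M$.
Pick $z_0\neq0$ of larger modulus than every root of $p$, and put $\lambda:=R(z_0)$.
Then $q-\lambda p$ has degree less than $M$ and vanishes at the $M$ distinct points $\zeta^mz_0$, so it is zero.
\end{proof}

\begin{lemma}
\label{lemma.injective}
If $K\geq2$ and $A$ generates $\mathbb{Z}_M$, then the masks \eqref{eq.masks} are injective.
\end{lemma}

\begin{proof}
Let $x$ and $y$ have the same measurements, and write $p:=p_x$ and $q:=p_y$.
There is nothing to prove if both are zero, so by symmetry we may assume $p\neq0$.
For $z\in\Lambda$ and $a\in A$, \eqref{eq.data} gives
\begin{equation*}
|p(z)|^2=|q(z)|^2,
\qquad
\overline{p(z)}\,p(\zeta^az)=\overline{q(z)}\,q(\zeta^az).
\end{equation*}
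If $p(z)=0$, then $q(z)=0$, and both sides of \eqref{eq.cross} vanish.
Otherwise, dividing the second equation by the first gives $p(\zeta^az)/p(z)=q(\zeta^az)/q(z)$, which again yields \eqref{eq.cross}.
Therefore $q=\lambda p$ by Lemma~\ref{lemma.roots}, that is, $y=\overline{\lambda}x$.
Since $p$ cannot vanish on all of $\Lambda$, the first equation forces $|\lambda|=1$.
\end{proof}

\section{Small sets that generate}

What remains is to show that the random set of~\cite{BCM} is small and generates $\mathbb{Z}_M$.
Both estimates are standard.
Logarithms are natural, and $M$ is taken large enough that the probability $\rho$ below is at most $1$.

\begin{lemma}
\label{lemma.random}
Let $c>0$, and let $B$ contain each element of $\mathbb{Z}_M$ independently with probability $\rho:=\frac{c\log M}{M}$.
With probability at least $1-M^{1-c/2}$, the set $B$ generates $\mathbb{Z}_M$ and $|B|\leq\frac{5}{2}c\log M$.
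\end{lemma}

\begin{proof}
A proper subgroup of $\mathbb{Z}_M$ misses at least $M/2$ elements, so it contains $B$ with probability at most $(1-\rho)^{M/2}\leq M^{-c/2}$.
Every subgroup is generated by one element, so there are at most $M-1$ proper subgroups.
Next, $\mathbb{E}[e^{|B|}]=(1+(e-1)\rho)^M\leq e^{2\rho M}=M^{2c}$, and so Markov's inequality gives $\operatorname{Pr}(|B|>\frac{5}{2}c\log M)\leq M^{-c/2}$.
A union bound over these at most $M$ events finishes the proof.
\end{proof}

The theorem of Bandeira, Chen and Mixon now follows, with an explicit probability.

\begin{theorem}[cf.\ {\cite[Theorem~10]{BCM}}]
\label{theorem.main}
Let $K=12$ and $c=144$.
Let $B$ contain each element of $\mathbb{Z}_M$ independently with probability $\frac{c\log M}{M}$, and put $A:=(B\cup(-B))\setminus\{0\}$.
With probability at least $1-M^{-71}$, the ensemble \eqref{eq.masks} has at most $2\cdot10^5\cdot\log M$ masks and is injective.
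\end{theorem}

\begin{proof}
Suppose the event in Lemma~\ref{lemma.random} occurs.
Since $A$ and $B$ generate the same subgroup, Lemma~\ref{lemma.injective} gives injectivity.
Since $|A|\leq2|B|\leq720\log M$, the number of masks is at most
\begin{equation*}
12+3\binom{13}{2}|A|
\leq12+168480\log M
\leq2\cdot10^5\cdot\log M.
\qedhere
\end{equation*}
\end{proof}

Only the masks $D_k$ and $D_k+\omega^rE^aD_k$ with $k\in\{0,1\}$ were used.
For this subcollection, the condition that $A$ generate $\mathbb{Z}_M$ is also necessary when $|\alpha_0|=|\alpha_1|=1$.
Indeed, if $A$ lies in a subgroup of order $h<M$, then $\zeta^{ah}=1$ for every $a\in A$, and so the polynomials $1$ and $z^h$ both produce the measurements $1$ and $|1+\omega^r|^2$ at every point of $\Lambda$.

\section{Reconstruction}

The proof in~\cite{BCM} also provides an efficient way to recover the signal from exact data, and so does ours.
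Like the kernel method of~\cite{BH} and vectorial phase retrieval~\cite{RDN}, it solves a homogeneous linear system.
Write $b(z):=|p_x(z)|^2$ and $w_a(z):=\overline{p_x(z)}p_x(\zeta^az)$ for the known quantities \eqref{eq.data}.
For each $z\in\Lambda$ and $a\in A$, impose the following linear equation on an unknown polynomial $q$ of degree less than $M$:
\begin{equation}
\label{eq.system}
\begin{cases}
b(z)\,q(\zeta^az)=w_a(z)\,q(z)&\text{if }b(z)\neq0,\\
q(z)=0&\text{if }b(z)=0.
\end{cases}
\end{equation}

\begin{theorem}
If $A$ generates $\mathbb{Z}_M$ and $x\neq0$, then the solutions of \eqref{eq.system} are exactly the scalar multiples of $p_x$.
\end{theorem}

\begin{proof}
Substitution shows that $p_x$ is a solution.
Conversely, every solution satisfies \eqref{eq.cross} with $p=p_x$: in the first case divide by $\overline{p_x(z)}$, and in the second case both sides of \eqref{eq.cross} vanish.
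Now apply Lemma~\ref{lemma.roots}.
\end{proof}

This gives the algorithm.
If $b$ vanishes on all of $\Lambda$, then $x=0$.
Otherwise, find a nonzero solution $q$ of \eqref{eq.system} by Gaussian elimination, and scale it so that $|q(z)|^2=b(z)$ at one point where $b(z)\neq0$.
The conjugated coefficients of $Mq$ then form $x$, up to a global phase.
There are $2M|A|$ equations in $M$ unknowns, so this takes $\mathcal{O}(|A|M^3)$ arithmetic operations and one square root.

\section{Discussion}

Beyond direct calculation, the proof of Theorem~\ref{theorem.main} uses only a union bound, Markov's inequality, and the fact that a nonzero polynomial has no more roots than its degree.
It points to two conclusions about the masks of~\cite{BCM}:
\begin{itemize}
\item[(i)]
Injectivity does not depend on expansion.
A vanishing measurement deletes a vertex from the polarization graph, but it satisfies \eqref{eq.cross} like any other sample, and so it costs nothing in the root count.
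\item[(ii)]
Injectivity does not require logarithmically many masks.
With $A=\{1\}$, the proof uses eight, in line with the measurement counts of~\cite{Beinert,BH}.
This is consistent with the lower bound in~\cite[Theorem~11]{BCM}, which concerns the spectral gap of the graph.
\end{itemize}
Our argument bypasses the spectral gap estimate of~\cite{BCM} and does not reprove it.
Expansion may still matter in the presence of noise, as it does in~\cite{ABFM}.
Like the theorem we set out to prove, our results concern exact measurements, and we make no claim about the conditioning of \eqref{eq.system}.

\end{document}
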